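\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\titleformat{\section}[block]{\normalfont\Large\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\large\bfseries\raggedright}{\thesubsection.}{0.5em}{}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introconjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{introremark}{Remark}

\newcommand{\C}{\mathbb C}
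\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ldom}{\Lambda^{\mathrm{dom}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vel}{vel}

\title{Topological Hyperbolicity for Families of Manifolds\\with Finite Albanese Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\cX\to S$ be a smooth projective family over a normal
quasi-projective variety, and suppose that every fiber has finite
Albanese map. We prove that if $f$ is not isotrivial, then $\pi_1(S)$
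has a linear representation whose image contains a nonabelian free
group. This establishes the topological hyperbolicity proposed by
L\"u, Sun and Zuo for such manifolds, in every dimension and every
Kodaira dimension.

For these families the period map can be constant, even after every
pullback by an isogeny. In the canonically polarized case we show that
the family is then locally trivial at each point of its total space,
compatibly with translations of the abelian variety. The zero locus of
a suitable holomorphic one-form then gives a family of pointed curves
which detects the variation.
\end{abstract}

\section*{Introduction}

The theorems of Parshin and Arakelov say that a curve carrying a
non-isotrivial family of smooth curves of genus at least two is
hyperbolic. Equivalently, its fundamental group contains a nonabelian
free group. L\"u, Sun and Zuo \cite{LSZ} proposed that a topological
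statement of this kind holds for bases and fibers of any dimension.
Call a variety $U$ \emph{topologically hyperbolic} if, for every
irreducible subvariety $Z\subset U$ of positive dimension, the
fundamental group of the normalization of $Z$ has exponential growth.

\begin{introconjecture}[Topological hyperbolicity]
Let $U$ be a quasi-projective variety carrying a smooth family of
polarized manifolds with semiample canonical bundle. If the moduli map
is quasi-finite, then $U$ is topologically hyperbolic.
\end{introconjecture}

We work over $\C$, and polarizations are taken up to numerical
equivalence. The conjecture does not follow from analytic
hyperbolicity. For example, the complement of a general hypersurface of
large degree in $\PP^N$, $N\geq2$, is Kobayashi hyperbolic and has
finite cyclic fundamental group. The conjecture is known when a Torelli
theorem is available, and \cite{LSZ} proves a weaker form for certain
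families of elliptic surfaces.

We consider projective manifolds with finite Albanese map, that is,
those admitting a finite morphism to an abelian variety. This class
contains all smooth subvarieties of abelian varieties and of products
of curves of positive genus, and all their smooth ramified covers. A
family is called \emph{isotrivial} if its fibers over a dense
Zariski-open subset are isomorphic. Our main result is the following:

\begin{maintheorem}\label{thm:main}
Let $S$ be a connected normal quasi-projective variety, and let
$f:\cX\to S$ be a smooth projective morphism with connected fibers,
each of which has finite Albanese map. If $f$ is not isotrivial, then
there is a representation
\[
  \pi_1(S)\longrightarrow \mathrm{GL}_N(\C)
\]
whose image contains a nonabelian free group.
\end{maintheorem}

We deduce Theorem~\ref{thm:main} from an alternative which makes no
reference to $\pi_1(S)$. Suppose that $a:\cX\to A$ is a morphism to an
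abelian variety. For $m\geq1$, let $\cX_m\to\cX$ be the pullback of
multiplication by $m$ on $A$, and let $f_m:\cX_m\to S$ be the
resulting family.

\begin{maintheorem}\label{thm:alternative}
Let $S$ be a connected normal quasi-projective variety, and let
$f:\cX\to S$ be a smooth projective family of connected $n$-folds with
ample canonical bundle. Let $a:\cX\to A$ be finite on every fiber. If
$f$ is not isotrivial, then at least one of the following holds:
\begin{enumerate}
\item For some $m$, the local system $R^nf_{m*}\Q$ has infinite
monodromy.
\item Some connected finite \'etale cover of $S$ carries a family of
smooth projective curves of positive genus with two disjoint sections,
which is not isotrivial as a family of pointed curves.
\end{enumerate}
\end{maintheorem}

Alternative (ii) cannot be omitted, already for surfaces; see
Section~\ref{sec:example}. It arises from a description of the
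families for which (i) fails. Suppose $S$ is smooth. We say that $f$ is
\emph{locally trivial up to translation} at $x\in\cX$ if there are an
analytic neighborhood $\Delta$ of $f(x)$ and a neighborhood
$U_0\times\Delta$ of $x$ on which
\begin{equation}\label{eq:chart}
  f(z,t)=t,\qquad a(z,t)=a_0(z)+b(t),
\end{equation}
for holomorphic maps $a_0:U_0\to A$ and $b:\Delta\to A$. The map $b$
may depend on $x$.

\begin{maintheorem}\label{thm:local}
Let $f:\cX\to S$ be a smooth projective family of connected $n$-folds
with ample canonical bundle over a connected smooth quasi-projective
variety, and let $a:\cX\to A$ be finite on every fiber. If
$R^nf_{m*}\Q$ has finite monodromy for every $m$, then $f$ is locally
trivial up to translation at every point of $\cX$.
\end{maintheorem}

A finitely generated group with a nonabelian free subgroup is
nonamenable and has exponential growth. Theorem~\ref{thm:main}
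therefore has the following consequences:

\begin{maincorollary}[Topological hyperbolicity]\label{cor:LSZ}
The conjecture holds for every family whose fibers have finite Albanese
map.
\end{maincorollary}

\begin{maincorollary}[Isotriviality]\label{cor:bases}
A smooth projective family of manifolds with finite Albanese map is
isotrivial over each of the following bases:
\begin{enumerate}
\item a normal quasi-projective variety with amenable fundamental
group;
\item the complement of a normal crossings divisor in $\PP^N$,
$N\geq2$;
\item a smooth complete intersection of ample divisors in an abelian
variety, of dimension at least two.
\end{enumerate}
\end{maincorollary}

\begin{introremark}
We do not prove the conjecture for arbitrary fibers. The argument uses
finiteness of the Albanese map on every fiber, and it does not cover
Albanese maps which are only generically finite.
\end{introremark}

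\subsection*{Related work}

The closest earlier results are of two kinds:
\begin{enumerate}
\item \textbf{Hyperbolicity of base spaces.}
Viehweg--Zuo \cite{VZ} extended the hyperbolicity of one-dimensional
bases to families of minimal models. In higher dimension, bases of
families of maximal variation are of log general type
\cite{PSViehweg} and pseudo Kobayashi hyperbolic \cite{Deng}.
Canonically polarized families over special bases are isotrivial
\cite{Taji}. These theorems apply to more general fibers than ours, but
they do not bound $\pi_1(S)$ from below. In particular, they do not
exclude the bases in Corollary~\ref{cor:bases}, which can be of log
general type and hyperbolic. For their families of elliptic surfaces,
L\"u--Sun--Zuo \cite{LSZ} show that the fundamental groups in question
are infinite and nonabelian.

\item \textbf{Twisted periods and zeros of one-forms.}
Lawrence--Sawin \cite{LS} and Javanpeykar--Kr\"amer--Lehn--Maculan
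\cite{JKLM} proved big monodromy theorems for cohomology twisted by
torsion characters, for families of smooth subvarieties of an abelian
variety with ample normal bundle, under numerical hypotheses. We use
the same twisted local systems. For finite maps, all of them may have
finite monodromy.

Differentiating along a cohomology jump locus is the method of
Green--Lazarsfeld \cite{GL}. The incidence variety of zeros of
one-forms in Section~\ref{sec:curves} was used by Popa--Schnell
\cite{PSZeros}, and its projection is a form of the Gauss map of
Franecki--Kapranov \cite{FK}. Applying Akizuki--Nakano vanishing to the
Koszul complex of a one-form is a known technique for finding zeros;
see \cite{Zhang,HK}. Our example is obtained by fibering the threefold
of Ein--Lazarsfeld \cite{EL}.
\end{enumerate}

\subsection*{Strategy of proofs}

Sections~\ref{sec:rigid} and~\ref{sec:local} prove
Theorem~\ref{thm:local}. Call a point of a fiber rigid if no nonzero
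constant vector field on $A$ lifts near it. Using the Chen--Jiang
decomposition, we show that a general twist of the canonical bundle has
a section which is nonzero at a given rigid point. When the twisted
monodromy is finite, such a section can be chosen to extend to an
$n$-form on the total space whose kernel gives a chart
\eqref{eq:chart}. Ampleness of the canonical bundle allows us to pass
from rigid points to all points.

Section~\ref{sec:curves} compares the maps $b$ of different charts.
A connectedness property of the zeros of one-forms shows that either
the Kodaira--Spencer map vanishes, or two distinguished points on a
curve of zeros move in $A$ with different velocities. By
Theorem~\ref{thm:local}, this pointed curve is equisingular over the
entire base. This gives Theorem~\ref{thm:alternative}, and the
remaining statements are deduced in Section~\ref{sec:proofs}.

\section{Background on monodromy and generic vanishing}\label{sec:background}

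Throughout, $A$ is an abelian variety of dimension $g$, with Lie
algebra $\fa$, and $V=H^0(A,\Omega_A^1)=\fa^\vee$. For a connected
variety $T$, we put $\Char(T)=\operatorname{Hom}(\pi_1(T),\C^*)$ and
identify characters with rank-one local systems. Unitary characters of
$A$ correspond bijectively to points of $\Pic^0(A)$, and we write
$P_\chi$ for the line bundle of $\chi$.

By the Fischer--Grauert theorem, a smooth projective family is
isotrivial if and only if it is an analytic fiber bundle over a dense
Zariski-open subset. This is the case if the Kodaira--Spencer map
vanishes at every point of a smooth dense open subset.

\begin{lemma}\label{lem:free}
Let $S$ be a connected normal quasi-projective variety. In each of the
following cases, $\pi_1(S)$ has a linear representation whose image
contains a nonabelian free group:
\begin{enumerate}
\item For some smooth projective morphism $h:\mathcal Y\to S$, a local
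system $R^kh_*\Q$ has infinite monodromy.
\item The variety $S$ carries a non-isotrivial family of smooth
projective curves of positive genus with two disjoint sections.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the monodromy group is unchanged by restriction to the smooth
locus of $S$. The identity component of its Zariski closure is
semisimple \cite[Corollaire~4.2.9]{Deligne} and nontrivial. The
assertion follows from the Tits alternative \cite{Tits}.

In (ii), we may assume by (i) that the monodromy on $H^1$ of the curves
is finite. Since representations can be induced from subgroups of
finite index, we may pass to a finite \'etale cover and assume that it
is trivial. The period map is then constant. By Torelli's theorem and
the existence of a level structure, the family of curves is a product
$C\times S$; in genus one we use the first section as origin. If $C$
has genus at least two, one of the sections gives a nonconstant
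morphism $S\to C$. In genus one, the second section gives a
nonconstant morphism $S\to C\setminus\{0\}$. For a dominant morphism of
normal varieties, the image on fundamental groups has finite index
\cite[2.10]{Kollar}. Thus $\pi_1(S)$ surjects onto a lattice in
$\mathrm{PSL}_2(\mathbb R)$.
\end{proof}

Let $T$ be smooth and quasi-projective, and let $L$ be a character of
finite order. Then $H^k(T,L)$ is an eigenspace in the cohomology of a
finite cyclic cover of $T$, and it inherits the Hodge filtration $F$.
By \cite{Deligne}, restriction maps and cup products are strict for
$F$, and $F^{k+1}H^k(T,L)=0$. Moreover, logarithmic forms are closed,
and taking cohomology classes gives an isomorphism
\begin{equation}\label{eq:logforms}
 \{\text{$L$-valued holomorphic $k$-forms on $T$, logarithmic at infinity}\}
 \xrightarrow{\ \sim\ }F^kH^k(T,L).
\end{equation}

Now let $X$ be a connected projective manifold of dimension $n$, and
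let $a:X\to A$ be finite. Then $a_*\C_X[n]$ is perverse. The generic
vanishing theorem \cite[Theorem~1.1]{KW} gives
\begin{equation}\label{eq:GV}
  H^k(X,a^*\chi)=0\qquad(k\neq n)
\end{equation}
for all $\chi$ in a nonempty Zariski-open subset of $\Char(A)$.

By Chen--Jiang \cite[Theorem~1.1]{CJ}, there is a decomposition
\begin{equation}\label{eq:CJ}
  a_*\omega_X\simeq\cF_0\oplus\bigoplus_{i=1}^r p_i^*\cF_i\otimes Q_i.
\end{equation}
Here each $p_i:A\to A_i$ is a quotient with connected kernel of
positive dimension, each $Q_i\in\Pic^0(A)$ is torsion, and the sheaves
$\cF_0$ on $A$ and $\cF_i$ on $A_i$ are M-regular or zero. We need only
one property of an M-regular sheaf $\cF$, namely continuous global
generation \cite[Proposition~2.13]{PP}: for every nonempty Zariski-open
subset $U$ of $\Pic^0$, the evaluation map
\begin{equation}\label{eq:cgg}
  \bigoplus_{P\in U}H^0(\cF\otimes P)\otimes P^{-1}\longrightarrow\cF
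\end{equation}
is surjective.

\section{Rigid points and twisted canonical forms}\label{sec:rigid}

\subsection{The normal sheaf of a finite map}

In this section $X$ is a connected projective manifold of dimension
$n$, and $a:X\to A$ is finite. The normal sheaf $\cN$ is defined by
\begin{equation}\label{eq:normal}
  0\longrightarrow T_X\xrightarrow{\ da\ }\fa\otimes\cO_X
  \longrightarrow\cN\longrightarrow0.
\end{equation}
A vector $e\in\fa$ has zero image in the stalk $\cN_x$ precisely when
there is a holomorphic vector field $v$ near $x$ with $da(v)=e$. We
call $x$ \emph{rigid} if this happens only for $e=0$.

Let $\Ass(x)$ be the finite set of associated subvarieties of $\cN$
which contain $x$. Recall that the support of a global section of a
coherent sheaf is a union of associated subvarieties of that sheaf.

\begin{lemma}\label{lem:rigid-exists}
Suppose that $\omega_X$ is ample. For every $x\in X$ there is a rigid
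point $y\in X$ with $\Ass(x)\subset\Ass(y)$.
\end{lemma}

\begin{proof}
Among the points $y$ with $\Ass(x)\subset\Ass(y)$, choose one for which
$\Ass(y)$ is maximal. Let $W$ be the reduced intersection of the
members of $\Ass(y)$, with $W=X$ if there are none. By maximality,
$\Ass(z)=\Ass(y)$ for every $z\in W$.

Suppose that a nonzero $e\in\fa$ has zero image in $\cN_y$. The support
of the corresponding section of $\cN$ is a union of associated
subvarieties not containing $y$, so it is disjoint from $W$. Hence $e$
lifts to a unique vector field $v$ on a neighborhood of $W$, and $v$
has no zeros. Its local flow $\phi_t$ satisfies
$a\circ\phi_t=a+\exp(te)$. Thus the flow preserves $da$ and $\cN$, and
by continuity it preserves each associated subvariety. It follows that
$\C$ acts on the compact variety $W$ without fixed points.

This action lifts to the ample line bundle $\omega_X|_W$. It is
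therefore linear in a suitable projective embedding of $W$. Borel's
fixed point theorem, applied to the Zariski closure of the
one-parameter group, gives a contradiction.
\end{proof}

\subsection{Nonvanishing at rigid points}

\begin{proposition}\label{prop:generation}
Let $y\in X$ be rigid. For all $P$ in a nonempty Zariski-open subset of
$\Pic^0(A)$, the line bundle $\omega_X\otimes a^*P$ has a section which
does not vanish at $y$.
\end{proposition}

\begin{proof}
Since $a$ is finite, $a^*a_*\omega_X\to\omega_X$ is surjective. By
\eqref{eq:CJ} and \eqref{eq:cgg}, there is at least one $P\in\Pic^0(A)$
for which $\omega_X\otimes a^*P$ has a section that is nonzero at $y$.
Fix this $P$, with its flat unitary metric, and put
$H^q=H^q(X,\omega_X\otimes a^*P)$. The decomposition \eqref{eq:CJ}
gives
\[
  H^q=H_0^q\oplus H_1^q\oplus\dots\oplus H_r^q,
\]
compatibly with cup product by $H^1(A,\cO_A)=\overline V$. Equip $H^0$
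with the inner product
$\langle u,v\rangle=(\sqrt{-1})^{n^2}\int_Xu\wedge\bar v$.

We claim that every element of $(H_0^0)^\perp$ vanishes at $y$. This
space is spanned by nonzero elements $v$ for which
$\langle\cdot,v\rangle$ vanishes on all summands except one, say
$H_i^0$ with $i\geq1$. Fix such a $v$, and let $K=\ker p_i$. Since
$H_i^0\neq0$, the line bundle $Q_i\otimes P$ is trivial on $K$. Thus
$H_i^q=H^q(A,p_i^*\cG)$ for a coherent sheaf $\cG$ on $A_i$. The Leray
edge map
\[
  H_i^1\longrightarrow H^0(A_i,\cG\otimes R^1p_{i*}\cO_A)
  =H_i^0\otimes H^1(K,\cO_K)
\]
sends $\bar\alpha\cup u$ to $u\otimes\bar\alpha|_K$, for $\alpha\in V$
and $u\in H_i^0$.

Choose $0\neq e\in\Lie K$. Compose the edge map with
$\langle\cdot,v\rangle$ on the first factor and evaluation at $\bar e$
on the second, and extend by zero on the other summands. We obtain a
linear form $\lambda$ on $H^1$ such that
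\begin{equation}\label{eq:lambda}
  \lambda(\bar\alpha\cup u)=\overline{\alpha(e)}\,\langle u,v\rangle
  \qquad(\alpha\in V,\ u\in H^0).
\end{equation}
By Serre duality and Hodge symmetry, $\lambda$ is integration against
the conjugate of some $v'\in H^0(X,\Omega_X^{n-1}\otimes a^*P)$. After
multiplying $v'$ by a nonzero constant, \eqref{eq:lambda} becomes
$\langle u,a^*\alpha\wedge v'\rangle=\langle u,\alpha(e)v\rangle$ for
all $u$. Hence
\[
  a^*\alpha\wedge v'=\alpha(e)\,v\qquad(\alpha\in V).
\]
If $v(y)\neq0$, then near $y$ we can write $v'=\iota_\xi v$ for a
holomorphic vector field $\xi$. The last identity says that
$da(\xi)=e$, contrary to rigidity. This proves the claim.

Consequently some element of $H_0^0$ is nonzero at $y$. Thus evaluation
at $y$ is nonzero on the summand $\cF_0$ of $a_*\omega_X$. By
\eqref{eq:cgg}, the set of all $P'\in\Pic^0(A)$ for which
$\omega_X\otimes a^*P'$ has a section nonzero at $y$ meets every
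nonempty Zariski-open subset. This set is constructible, so it contains
a nonempty Zariski-open subset.
\end{proof}

\section{Local triviality up to translation}\label{sec:local}

In this section we work under the hypotheses of
Theorem~\ref{thm:local}. Write $X_s=f^{-1}(s)$ and
$\VV_\chi=R^nf_*a^*\chi$. Since
$R^nf_{m*}\C=\bigoplus_{\chi^m=1}\VV_\chi$, the local system $\VV_\chi$
has finite monodromy for every torsion character $\chi$.

The ranks of the $\VV_\chi$ are bounded by the number of $n$-simplices
in a triangulation of a fiber. By Jordan's theorem, their finite
monodromy groups have abelian subgroups of bounded index. The finitely
generated group $\pi_1(S)$ has only finitely many subgroups of bounded
index. As the conclusion of Theorem~\ref{thm:local} is local, we may
therefore replace $S$ by a finite \'etale cover and assume:
\begin{equation}\label{eq:abelian}
  \text{for every torsion $\chi$, the local system $\VV_\chi$ is a
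  direct sum of torsion characters.}
\end{equation}

\subsection{Extending twisted forms}

\begin{proposition}\label{prop:eigenforms}
There is a nonempty Zariski-open subset $T^\circ\subset\Char(A)$ with
the following property. For every torsion $\chi\in T^\circ$ and every
$s\in S$, the space $H^0(X_s,\omega_{X_s}\otimes a^*P_\chi)$ is spanned
by restrictions of holomorphic $n$-forms $u$ on $\cX$ such that:
\begin{enumerate}
\item $u$ takes values in $a^*\chi\otimes f^*\eta$ for some torsion
$\eta\in\Char(S)$;
\item there are closed holomorphic one-forms $w_\alpha$ on $S$,
depending linearly on $\alpha\in V$, with
\begin{equation}\label{eq:wedge}
  (a^*\alpha-f^*w_\alpha)\wedge u=0\qquad(\alpha\in V).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Begin with an open set $T^\circ$ on which \eqref{eq:GV} holds for one
fiber, hence for all fibers. Put $L_{\chi,\eta}=a^*\chi\otimes f^*\eta$.
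For $\chi\in T^\circ$, the Leray spectral sequence gives
\begin{equation}\label{eq:Leray}
  H^{n+k}(\cX,L_{\chi,\eta})=H^k(S,\VV_\chi\otimes\eta).
\end{equation}
Consider the reduced closed subvariety
\[
  J=\{(\chi,\eta)\in T^\circ\times\Char(S):
       H^n(\cX,L_{\chi,\eta})\neq0\}.
\]
By \eqref{eq:Leray}, the projection $J\to T^\circ$ has finite fibers.
Shrink $T^\circ$ so that this projection is \'etale and the dimensions
of all the groups $H^k(\cX,L_{\chi,\eta})$ are locally constant on $J$.

These groups are computed by a finite complex of vector bundles on $J$,
whose differentials now have locally constant rank. Every cohomology
class therefore extends to first order along every tangent vector of
$J$. The obstruction to such an extension is cup product with the class
in $H^1(\cX,\C)$ defined by the tangent vector. Since $J$ is \'etale
over $T^\circ$, its tangent space at $(\chi,\eta)$ is the graph of a
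linear map $H^1(A,\C)\to H^1(S,\C)$. We obtain classes
$w_\alpha\in H^1(S,\C)$, linear in $\alpha\in V$, with
\begin{equation}\label{eq:cup}
  (a^*\alpha-f^*w_\alpha)\cup u=0
  \qquad\bigl(u\in H^n(\cX,L_{\chi,\eta})\bigr).
\end{equation}

Now let $\chi\in T^\circ$ be torsion. By \eqref{eq:abelian} and
\eqref{eq:Leray}, every $\eta$ with $(\chi,\eta)\in J$ is torsion, and
restriction gives an isomorphism
\[
  \bigoplus_\eta H^n(\cX,L_{\chi,\eta})
  \xrightarrow{\ \sim\ }H^n(X_s,a^*\chi).
\]
It is strict for $F$, as one sees on a finite abelian cover of $\cX$
trivializing all these characters. By \eqref{eq:logforms}, the space
$H^0(X_s,\omega_{X_s}\otimes a^*P_\chi)$ is therefore spanned by
restrictions of nonzero logarithmic forms
$u\in F^nH^n(\cX,L_{\chi,\eta})$. Fix such a $u$.

The invariant part of $\VV_\chi\otimes\eta$ is a direct summand. Hence
\eqref{eq:Leray} shows that the cup product
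\[
  H^1(S,\C)\otimes H^n(\cX,L_{\chi,\eta})
  \longrightarrow H^{n+1}(\cX,L_{\chi,\eta})
\]
is injective. By \eqref{eq:cup}, it maps $w_\alpha\otimes u$ to
$a^*\alpha\cup u$, which lies in $F^{n+1}$. Strictness gives
$w_\alpha\in F^1H^1(S,\C)$, so $w_\alpha$ is a closed logarithmic
one-form. The left side of \eqref{eq:wedge} is now a logarithmic form
with zero cohomology class. It vanishes by \eqref{eq:logforms}.
\end{proof}

\subsection{From rigid points to all points}

Let $\cN_{\cX/S}$ be the cokernel of
$da:T_{\cX/S}\to\fa\otimes\cO_{\cX}$. This map is injective on every
fiber. Thus $\cN_{\cX/S}$ is flat over $S$ and restricts on $X_s$ to
the normal sheaf $\cN_s$ of $X_s\to A$. For an open subset
$\Delta\subset S$ and a holomorphic map $b:\Delta\to A$, the
differential of $a-b\circ f$ induces a homomorphism
\[
  \nu_b:f^*T_S\longrightarrow\cN_{\cX/S}
  \qquad\text{on }f^{-1}(\Delta).
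\]

\begin{lemma}\label{lem:chart}
If $\nu_b$ vanishes near $x$, then there is a chart \eqref{eq:chart} at
$x$ with this map $b$.
\end{lemma}

\begin{proof}
Near $x$, every vector field on $S$ has a unique lift annihilated by
$d(a-b\circ f)$. By uniqueness, the lifts of commuting coordinate
vector fields commute. Their flows give a product neighborhood of $x$
on which $a-b\circ f$ does not depend on the base coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $s\in S$ and $x\in X_s$. By Lemma~\ref{lem:rigid-exists}, there is
a rigid point $y$ of $X_s$ with $\Ass(x)\subset\Ass(y)$. The open sets
of Propositions~\ref{prop:generation} and~\ref{prop:eigenforms} each
determine a dense open subset of the compact torus of unitary
characters, so they contain a common torsion character. We obtain a
form $u$ satisfying \eqref{eq:wedge} whose restriction to $X_s$ is
nonzero at $y$. On a small ball $\Delta$ around $s$, choose
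$b:\Delta\to A$ with $b^*\alpha=w_\alpha$ for all $\alpha\in V$.

We first show that $\nu_b$ vanishes near $y$. Consider the nearby
points at which $a$ is an immersion on the fiber; they form a dense
set. At such a point the covectors $a^*\alpha-f^*w_\alpha$ span a space
of dimension at least $n$, and each has zero wedge product with
$u\neq0$. Hence $u$ is decomposable there, with kernel
$\ker d(a-b\circ f)$. By continuity, $u$ is decomposable everywhere
near $y$. Its kernel is a holomorphic subbundle of $T_{\cX}$,
complementary to $T_{\cX/S}$ and annihilated by $d(a-b\circ f)$. Thus
$\nu_b=0$ near $y$.

Let $\mathfrak m$ be the maximal ideal of $s$, and let $\partial$ be a
coordinate vector field on $\Delta$. For each $k$, the image of
$\nu_b(\partial)$ in $\cN_{\cX/S}/\mathfrak m^k\cN_{\cX/S}$ is a global
section on a projective thickening of $X_s$. It is algebraic by GAGA.
By flatness, this quotient sheaf is an iterated extension of copies of
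$\cN_s$. The support of the section is therefore a union of associated
subvarieties of $\cN_s$. It does not contain $y$, and
$\Ass(x)\subset\Ass(y)$, so it does not contain $x$. Since this holds
for every $k$, Krull's intersection theorem shows that the germ of
$\nu_b(\partial)$ at $x$ is zero. Lemma~\ref{lem:chart} finishes the
proof.
\end{proof}

\section{Zeros of one-forms and pointed curves}\label{sec:curves}

\subsection{Connectedness of the incidence variety}

Let $X$ be a connected projective $n$-fold with ample canonical bundle,
and let $a:X\to A$ be finite. Define
\[
  \Lambda=\{(x,\alpha)\in X\times V:(a^*\alpha)(x)=0\},
\]
with its structure as the zero scheme of a section of the pullback of
$\Omega_X^1$. Let $\gamma:\Lambda\to V$ be the projection. It is
proper, and its fiber over $\alpha$ is the zero locus $Z(\alpha)$ of
$a^*\alpha$. By \eqref{eq:normal}, we have
$\Lambda=\operatorname{Spec}_X\Sym\cN$. In particular,
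\begin{equation}\label{eq:sections}
  H^0(X,\cN)\subset H^0(\Lambda,\cO_\Lambda).
\end{equation}

By finiteness of $a$ and generic smoothness, the locus where $da$ has
rank $r$ has dimension at most $r$. The fibers of $\Lambda\to X$ over
this locus have dimension $g-r$. Hence $\Lambda$ has pure dimension
$g$, and its defining section is regular. Also, $\Lambda$ is connected,
because it is conic and contains $X\times\{0\}$.

Let $\Ldom$ be the union of the irreducible components of $\Lambda$
which dominate $V$. Let $V^\circ\subset V$ be the open set of those
$\alpha$ for which $\dim Z(\alpha)\leq1$ and the fiber of $\Ldom$ over
$\alpha$ is finite. Its complement has codimension at least two. For
the first condition this follows from $\dim\Lambda=g$. For the second,
the positive-dimensional fibers of $\Ldom\to V$ sweep out a set of
dimension at most $g-1$.

\begin{proposition}\label{prop:connected}
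The following hold:
\begin{enumerate}
\item The sheaf $\gamma_*\cO_\Lambda$ is reflexive on $V$.
\item Let $c$ be a locally constant function on $\Ldom$. Suppose that,
for every $\alpha\in V^\circ$, it takes the same value at any two
points of $\Ldom$ lying in the same connected component of
$\gamma^{-1}(\alpha)$. Then $c$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
The Koszul resolution of $\cO_\Lambda$ has the pullback of
$\bigwedge^iT_X$ in degree $-i$. Akizuki--Nakano vanishing gives
\[
  H^q\bigl(X,\textstyle\bigwedge^iT_X\bigr)
  =H^q(X,\Omega_X^{n-i}\otimes\omega_X^{-1})=0\qquad(q<i).
\]
Thus every derived fiber of the perfect complex $R\gamma_*\cO_\Lambda$
has zero cohomology in negative degrees. Locally on $V$, this complex
is therefore represented by free modules in nonnegative degrees. Its
zeroth cohomology is the kernel of a map of free modules, which proves
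(i).

Let $\Lambda\to\Sigma\to V$ be the Stein factorization. Since
$\gamma_*\cO_\Lambda$ is torsion-free, every irreducible component of
$\Sigma$ dominates $V$. Hence $\Ldom\to\Sigma$ is surjective. Let
$\Sigma^\circ$ be the preimage of $V^\circ$. By reflexivity,
$H^0(\Sigma^\circ,\cO)=H^0(\Lambda,\cO_\Lambda)$. This ring has no
nontrivial idempotents, so $\Sigma^\circ$ is connected. The finitely
many level sets of $c$ have closed images which cover $\Sigma$. By
hypothesis these images are disjoint over $V^\circ$, and each of them
meets $\Sigma^\circ$. So there is only one level set.
\end{proof}

\subsection{Construction of the pointed curves}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
Assume that (i) fails. We first suppose that $S$ is smooth. By
Theorem~\ref{thm:local}, charts \eqref{eq:chart} cover $\cX$. Choose
$s\in S$ at which the Kodaira--Spencer map is nonzero, and apply the
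preceding notation to $X=X_s$.

\emph{Velocities.}
The differential of $a$ along $X$ gives a linear map
$\nu:T_sS\to H^0(X,\cN)$. Its composition with the connecting map
$H^0(X,\cN)\to H^1(X,T_X)$ of \eqref{eq:normal} is the Kodaira--Spencer
map. On a chart \eqref{eq:chart}, the section $\nu(\partial)$ is the
image of the constant vector $db_s(\partial)\in\fa$.

Let $(x,\alpha)\in\Ldom$. If $e\in\fa$ lifts to a vector field near
$x$, then $\alpha'(e)=0$ for all $(x',\alpha')\in\Lambda$ near
$(x,\alpha)$. These $\alpha'$ fill a set with nonempty interior in $V$,
so $e=0$. Thus $x$ is rigid, and
\[
  \vel(x):=db_s\in\operatorname{Hom}(T_sS,\fa)
\]
is independent of the chart at $x$. This defines a locally constant
function on $\Ldom$.

Suppose that it is constant, with value $\beta$. For
$\partial\in T_sS$, view $\nu(\partial)-\beta(\partial)$ as a function
on $\Lambda$ by \eqref{eq:sections}. It vanishes on a neighborhood of
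$\Ldom$, so it is a torsion section of $\gamma_*\cO_\Lambda$. By
Proposition~\ref{prop:connected}(i) it is zero. Then $\nu$ lifts to
$\fa$ and the Kodaira--Spencer map vanishes, contrary to the choice of
$s$.

Proposition~\ref{prop:connected}(ii) now gives $\alpha\in V^\circ$ and
points $x_1,x_2$ in the same connected component of $Z(\alpha)$ such
that
\begin{equation}\label{eq:different}
  (x_1,\alpha),\,(x_2,\alpha)\in\Ldom,\qquad
  \vel(x_1)\neq\vel(x_2).
\end{equation}
We fix this $\alpha$ for the rest of the proof.

\emph{The family of zero loci.}
Let $\cZ\subset\cX$ be the reduced zero locus of $a^*\alpha$, regarded
as a section of $\Omega^1_{\cX/S}$. Let $Z_t$ be its reduced fiber over
$t\in S$. Call $x\in Z_t$ \emph{special} if it is a singular point of
$Z_t$, or if $(x,\alpha)$ belongs to the set $\Ldom_t$ attached to
$X_t$. The special points form a constructible subset of $\cX$. The
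second condition is analytically local: it says that every neighborhood
of $(x,\alpha)$ in $\Lambda_t$ has image with nonempty interior in $V$.

In a chart \eqref{eq:chart}, the restriction of $a^*\alpha'$ to
$U_0\times\{t\}$ is $a_0^*\alpha'$, for every $\alpha'\in V$ and every
$t$. Hence $\cZ$ and its set of special points are both products over
$\Delta$ in each chart. In particular, the special points form a closed
algebraic subset. Since $f$ is proper and $S$ is connected, the fiber
dimensions of both sets are constant. As $\alpha\in V^\circ$, every
$Z_t$ has dimension at most one and has finitely many special points.
The product structure now shows that the normalization
$\widetilde\cZ\to S$ is smooth and projective. It also shows that the
special points, and their preimages in $\widetilde\cZ$, form finite
\'etale covers of $S$.

A special point $x\in Z_s$ extends uniquely to a local section $x(t)$
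of special points, and this section is constant in any chart at $x$.
Thus $d_s(a\circ x)=db_s$. This extends the definition of $\vel$ to all
special points of $Z_s$.

The points $x_1,x_2$ are joined by a chain of irreducible curves in
$Z_s$, and consecutive curves meet at special points. By
\eqref{eq:different}, one of these curves contains special points
$y_1,y_2$ with different velocities. Over a connected finite \'etale
cover of $S$, its normalization extends to a smooth family of connected
curves, and lifts of $y_1,y_2$ extend to disjoint sections. The curves
map finitely to $A$, so they have positive genus.

If this pointed family were isotrivial, its moduli map would be
constant, and near $s$ it would be a product $C\times\Delta$ with
constant sections. The maps $C\to A$ in a connected holomorphic family
are translates of each other. Hence $a(y_1(t))-a(y_2(t))$ would be
constant, contradicting $\vel(y_1)\neq\vel(y_2)$. This proves (ii) for
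smooth $S$.

\emph{Normal bases.}
In general, let $\mu:\widehat S\to S$ be a projective resolution, and
carry out the construction over $\widehat S$. Let $I\to\widehat S$ be
the finite \'etale cover which parametrizes a one-dimensional component
of $\widetilde Z_t$, an ordered pair of distinct preimages of special
points on it, and a level-three structure on that curve. These data
depend only on the map $X_t\to A$. Thus $I$ is a trivial cover over
every fiber of $\mu$, and its map to the fine moduli space of pointed
curves with level structure is constant on each sheet over such a
fiber.

The map $\mu$ is proper with connected fibers, so $I$ is the pullback
of a finite \'etale cover $S'\to S$. Since $S'$ is normal, the moduli
map descends to $S'$. It is nonconstant on some connected component,
which proves (ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
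Assume that no linear image of $\pi_1(S)$ contains a nonabelian free
group. By induction of representations, the same holds for every
connected finite \'etale cover of $S$. We show that $f$ is isotrivial.

By Lemma~\ref{lem:free}(i), we may pass to such a cover and assume that
$R^1f_*\Z$ is constant. The relative Albanese scheme then has constant
period map and a level structure, so it is a product $A\times S$.
Choose a relatively very ample line bundle, of degree $d$ on the
fibers, and let $n$ be the fiber dimension. For $x\in X_s$, put
\[
  a(x)=\operatorname{alb}(d\,x-H_1\cdots H_n)\in A,
\]
where the $H_i$ are hyperplane sections of $X_s$ meeting properly. The
value is independent of the $H_i$, which can be chosen Zariski-locally
on $S$. So $a:\cX\to A$ is a morphism. On each fiber it is a translate
of $d$ times the Albanese map, and is therefore finite. If the fibers
have ample canonical bundle, Theorem~\ref{thm:alternative} and
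Lemma~\ref{lem:free} show that $f$ is isotrivial.

In general we use Kawamata's theorem \cite[Theorem~13]{Kawamata}: a
projective manifold which is finite over an abelian variety has a
finite \'etale cover which is the product of an abelian variety and a
manifold of general type. It follows that $da$ identifies
$H^0(X_s,T_{X_s})$ with the Lie algebra of an abelian subvariety
$B_s\subset A$ of dimension $n-\kappa(X_s)$. Here the vector fields on
the cover descend to $X_s$ because a lift of a constant vector field is
unique.

The fibers contain no rational curves, so their canonical bundles are
nef. By the product decomposition, $\kappa(X_s)$ equals the numerical
dimension of $\omega_{X_s}$, which is independent of $s$. By Grauert's
theorem the spaces $\Lie B_s$ vary continuously. Since $A$ has only
countably many abelian subvarieties, $B_s=B$ is constant.

Choose a quotient $q:A\to A'$ which restricts to an isogeny $B\to A'$.
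The vector group $\Lie B$ acts holomorphically on $\cX$ over $S$,
lifting its transitive action on $A'$. Therefore
$\cW=(q\circ a)^{-1}(0)$ is smooth and projective over $S$, and
\begin{equation}\label{eq:suspension}
  \cX\simeq(\Lie B\times\cW)/\pi_1(A')
\end{equation}
analytically over $S$. We have $\omega_{W_s}=\omega_{X_s}|_{W_s}$.
In Kawamata's cover of $X_s$, each component of the preimage of $W_s$
is finite \'etale over the factor of general type. So the components of
$W_s$ are of general type. They contain no rational curves, and hence
have ample canonical bundle.

The Stein factorization of each connected component of $\cW\to S$ is a
family with connected fibers over a finite \'etale cover of $S$. By
Theorem~\ref{thm:alternative} and Lemma~\ref{lem:free}, each of these
families is isotrivial. Thus $\cW\to S$ is an analytic fiber bundle
over a dense Zariski-open subset. Its fibers have finite automorphism
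groups, so the action of $\pi_1(A')$ is constant in any local
trivialization. By \eqref{eq:suspension}, the family $f$ is isotrivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LSZ}]
Let $S$ be the normalization of an irreducible subvariety of $U$ of
positive dimension. The moduli map is nonconstant on $S$. In an
analytically trivial family the numerical class of the polarization is
locally constant, so the family over $S$ is not isotrivial. By
Theorem~\ref{thm:main}, a quotient of $\pi_1(S)$ contains a nonabelian
free group. The same is then true of $\pi_1(S)$, which therefore has
exponential growth.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bases}]
A quotient of an amenable group has no nonabelian free subgroup, which
proves (i). The bases in (ii) have abelian fundamental group by the
Deligne--Fulton theorem \cite{DeligneBourbaki}, applied to a general
plane section. Those in (iii) have abelian fundamental group by the
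Lefschetz theorem.
\end{proof}

\section{A family with constant twisted periods}\label{sec:example}

We finish with a non-isotrivial family for which
Theorem~\ref{thm:alternative}(i) fails. Let $E$ be an elliptic curve.
For $i=1,2,3$, let $x_i:C_i\to E$ be a double cover branched over a
two-point set $R_i$. Let $Y$ be the quotient of $C_1\times C_2\times
C_3$ by the diagonal involution, as in \cite{EL}, and put
\[
  f=x_1+x_2+x_3,\qquad
  S=E\setminus(R_1+R_2+R_3),\qquad
  \cX=f^{-1}(S)\subset Y.
\]
The critical points of $f$ on the product are exactly the fixed points
of the involution. Hence $\cX\to S$ is a smooth family of surfaces, and
their canonical bundles are ample by adjunction.

The map $a=(x_1,x_2)$ makes $X_s$ a connected $(\Z/2)^2$-cover of $E^2$
with branch curve
\[
  \{x_1\in R_1\}\cup\{x_2\in R_2\}\cup\{x_1+x_2\in s-R_3\}.
\]
If the family were trivial over a disc, these curves would be carried
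to one another by a continuous family of translations. A small
translation preserving the first two parts is zero, whereas the third
part moves with $s$. So the family is not isotrivial.

The direct image of $\C_Y$ on $E^3$ is the sum of the constant sheaf
and three other sheaves, one pulled back along each projection
$(x_i,x_j):E^3\to E^2$. Each map $(x_i,x_j,f):E^3\to E^2\times E$ is an
isomorphism, under which a torsion character becomes an external
product of torsion characters. It follows that $\VV_\chi$ is a sum of
torsion characters for every torsion $\chi\in\Char(E^2)$. Thus every
$R^2f_{m*}\Q$ has finite monodromy.

The pointed curves of Theorem~\ref{thm:alternative}(ii) appear in the
zero locus of $dx_1$. For $p\in R_1$, the reduced curve $\{x_1=p\}$ in
$X_s$ is a double cover of $E$ branched over $R_2\cup(s-p-R_3)$. Two of
its branch points are fixed, and the other two move with $s$.

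\begin{thebibliography}{99}\small

\bibitem{CJ}
J.~A. Chen and Z.~Jiang, \emph{Positivity in varieties of maximal
Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018).

\bibitem{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES
\textbf{40} (1971).

\bibitem{DeligneBourbaki}
P.~Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe
plane n'ayant que des points doubles ordinaires est ab\'elien
(d'apr\`es W.~Fulton)}, S\'eminaire Bourbaki, Exp.~543.

\bibitem{Deng}
Y.~Deng, with an appendix by D.~Abramovich, \emph{On the hyperbolicity
of base spaces for maximally variational families of smooth projective
varieties}, arXiv:1806.01666.

\bibitem{EL}
L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the
birational geometry of irregular varieties}, J. Amer. Math. Soc.
\textbf{10} (1997).

\bibitem{FK}
J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact
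Riemann--Roch formula for constructible sheaves on semiabelian
varieties}, Duke Math. J. \textbf{104} (2000).

\bibitem{GL}
M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing
theorems, and some conjectures of Enriques, Catanese and Beauville},
Invent. Math. \textbf{90} (1987).

\bibitem{HK}
C.~Hacon and S.~Kov\'acs, \emph{Holomorphic one-forms on varieties of
general type}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem{JKLM}
A.~Javanpeykar, T.~Kr\"amer, C.~Lehn and M.~Maculan, \emph{The
monodromy of families of subvarieties on abelian varieties},
arXiv:2210.05166.

\bibitem{Kawamata}
Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio
Math. \textbf{43} (1981).

\bibitem{Kollar}
J.~Koll\'ar, \emph{Shafarevich Maps and Automorphic Forms}, Princeton
University Press, 1995.

\bibitem{KW}
T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for
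constructible sheaves on abelian varieties}, J. Algebraic Geom.
\textbf{24} (2015).

\bibitem{LS}
B.~Lawrence and W.~Sawin, \emph{The Shafarevich conjecture for
hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem{LSZ}
X.~L\"u, R.~Sun and K.~Zuo, \emph{Topological hyperbolicity of moduli
spaces of elliptic surfaces}, arXiv:2103.12490.

\bibitem{PP}
G.~Pareschi and M.~Popa, \emph{Regularity on abelian varieties I},
J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{PSZeros}
M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of
holomorphic one-forms}, Ann. of Math. \textbf{179} (2014).

\bibitem{PSViehweg}
M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for
families with maximal variation}, Invent. Math. \textbf{208} (2017).

\bibitem{Taji}
B.~Taji, \emph{The isotriviality of smooth families of canonically
polarized manifolds over a special quasi-projective base},
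arXiv:1310.5391.

\bibitem{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra
\textbf{20} (1972).

\bibitem{VZ}
E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of
projective manifolds over curves}, J. Algebraic Geom. \textbf{10}
(2001).

\bibitem{Zhang}
Q.~Zhang, \emph{Global holomorphic one-forms on projective manifolds
with ample canonical bundles}, J. Algebraic Geom. \textbf{6} (1997).

\end{thebibliography}
\end{document}
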